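\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathptmx}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Theorem}[Thm]{\sc Theorem}
\newtheorem{Corollary}[Thm]{\sc Corollary}
\newtheorem{Proposition}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
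\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Vanishing for foliated varieties]{On Grauert--Riemenschneider vanishing for foliated varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacon and Langer asked whether $R^if_*\cO_X(K_\cF)=0$ for $i>0$ when $f:(X,\cF)\to (Y,\cG)$ is a proper birational morphism of foliations with canonical singularities. We prove this for all foliations on projective klt threefolds. We also prove it on klt varieties of any dimension for foliations that are algebraically integrable, of rank one, or non-dicritical of corank one. Without a hypothesis on the varieties the statement is false.

In corank one we show more: locally over $Y$, the divisor $K_\cF$ is the log canonical divisor of a klt pair. The proof uses a maximum principle for exceptional divisors, and it needs neither separatrices nor a resolution of the foliation.
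\end{abstract}

\maketitle

\section*{Introduction}

The Grauert--Riemenschneider theorem implies that the numbers $h^i(X,\cO_X(K_X))$ are birational invariants of projective varieties with canonical singularities. For the canonical divisor $K_\cF$ of a foliation, Kodaira vanishing already fails for products of curves, but the relative statement survives in dimension two. Mendes \cite{Me00} proved the birational invariance on smooth surfaces. Hacon and Langer \cite[Theorem 6.1]{HL21} proved the vanishing of higher direct images for foliated surfaces with canonical singularities, and they raised the following problem \cite[Question 0.6]{HL21}.

\begin{question}\label{q-HL}
Is $R^if_*\cO_X(K_\cF)=0$ for all $i>0$, in any dimension, if $f:(X,\cF)\to (Y,\cG)$ is proper and birational and both foliations are canonical?
\end{question}

Chen \cite[Theorem 5.3]{Ch21} extended the surface theorem to a class of log canonical singularities, and Liu, Meng and Xie \cite{LMX24} showed that it does not extend to all of them. Fujino and Sato \cite{FS24} proved a Kodaira vanishing theorem for toric foliations. We know of no earlier answer to Question \ref{q-HL} in dimension at least three. Our main result treats the three classes on which most of the birational theory of foliations has been built (see Theorems \ref{t-integrable}, \ref{t-rank-one} and Section \ref{s-corank-one}).

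\begin{Theorem}\label{t-main}
Let $f:(X,\cF)\to (Y,\cG)$ be a proper birational morphism of klt varieties with canonical foliations. Assume that one of the following holds:
\begin{enumerate}
\item $\cG$ is algebraically integrable,
\item $\cG$ has rank one,
\item $\cG$ has corank one and is non-dicritical (see Definition \ref{d-nd}),
\item $Y$ is a projective threefold.
\end{enumerate}
Then $f_*\cO_X(K_\cF)=\cO_Y(K_\cG)$ and $R^if_*\cO_X(K_\cF)=0$ for all $i>0$.
\end{Theorem}

This yields new birational invariants.

\begin{Corollary}\label{c-invariance}
Let $(X,\cF)$ and $(Y,\cG)$ be birationally equivalent projective klt varieties with canonical foliations. If $\dim X=3$, or if $\cF$ is algebraically integrable, then
\[ H^i(X,\cO_X(K_\cF))\simeq H^i(Y,\cO_Y(K_\cG))\quad\hbox{for all } i. \]
\end{Corollary}

Case (3) is the deepest one. It follows from a stronger statement, in which $\cG$ need not even be log canonical.

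\begin{Theorem}\label{t-klt}
Let $Y$ be a klt variety of any dimension and let $\cG$ be a non-dicritical foliation of corank one on $Y$ with $K_\cG$ $\QQ$-Cartier. Let $f:(X,\cF)\to (Y,\cG)$ be a proper birational morphism with $\cF$ canonical. Then over a neighbourhood of each point of $Y$ there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and
\[ K_\cF\sim_\QQ K_X+\Delta. \]
In particular, $R^if_*\cO_X(K_\cF+L)=0$ for all $i>0$ and every $f$-nef $\QQ$-Cartier Weil divisor $L$.
\end{Theorem}

On threefolds, Cascini and Spicer \cite{CS21} compare $K_\cF$ with $K_X+\sum S_i$, where the $S_i$ are formal separatrices. Their work rests on Cano's resolution theorem \cite{Ca04}. In higher dimensions they make such a comparison for foliations with local holomorphic first integrals \cite{CS26}. We replace the equations of the separatrices by regular functions whose orders along exceptional divisors approximate the logarithmic orders of the $1$-form defining $\cG$. Taking residues shows that the normal bundle of the foliation, in its logarithmic version, is effective on every divisor over a closed point. A maximum principle (Theorem \ref{t-max}) turns this into the existence of the required functions.

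In case (1) we flatten the family of leaves and show that this is a crepant operation. In case (2) we make crepant blow ups and then approximate the vector field by an algebraically integrable one with the same canonical divisor.

The next two examples show that some hypotheses of this kind are needed.

\vskip.3cm
\noindent{\bf Non-rational singularities.}
Let $Z'\to Z$ be the minimal resolution of the cone over a smooth plane cubic. Consider $f:Z'\times\Aff^1\to Z\times\Aff^1$, with both foliations generated by $\partial/\partial t$. This vector field vanishes nowhere, so both foliations are canonical. But $K_\cF=0$ and $R^1f_*\cO\ne 0$. So Question \ref{q-HL}, read without any condition on the varieties, has a negative answer in dimension three.

\vskip.3cm
\noindent{\bf Non-canonical foliations of rank one.}
Let $s_1,\dots,s_k$ generate the ideal $\fa=(c_1,c_2)+\fm^4$ on $\Aff^3$, where $\fm$ is the ideal of the origin and $c_1,c_2$ are general cubic forms. Let $\cG$ be generated by $\sum s_i\,\partial/\partial t_i$ on $Y=\Aff^3\times\Aff^k$. Let $\sigma:Z\to \Aff^3$ be the blow up of the origin followed by the blow up of the nine points $c_1=c_2=0$ of the exceptional plane. Then $\fa\cO_Z$ is invertible, the induced foliation $\cF$ on $X=Z\times \Aff^k$ is regular, and $\cO_X(K_\cF)=\fa\cO_X$. The nine points impose only eight conditions on cubics, so $R^1\sigma_*(\fa\cO_Z)\neq 0$. Hence in cases (1) and (2), unlike in case (3), we cannot drop the assumption on the singularities of $\cG$.

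\medskip

Our methods leave two cases of Question \ref{q-HL} open on projective klt varieties of dimension $n\ge 4$. Both concern foliations that are not algebraically integrable. One is that of ranks between $2$ and $n-2$. The other is that of dicritical canonical foliations of corank one, which do not exist for $n=3$. We also have nothing to add on the question of \cite{HL21} about the set of volumes.

\subsection*{Notation.}
Varieties are normal, algebraic and defined over $\CC$. Foliations on an $n$-dimensional variety have rank $r$ with $0<r<n$. A variety $X$ is \emph{of klt type} if locally there is an effective $\Delta$ with $(X,\Delta)$ klt. We write $Rf_*\mathcal A=\mathcal B$ if $f_*\mathcal A=\mathcal B$ and the higher direct images vanish.

\section{Preliminaries}

\subsection{Normal varieties}

\subsubsection{Vanishing theorems}
We use the Kawamata--Viehweg theorem in the following form \cite[Theorem 1-2-5, Remark 1-2-6]{KMM87}. Let $(X,\Delta)$ be klt, let $f:X\to Y$ be proper and birational, and let $D$ be a $\QQ$-Cartier Weil divisor with $D-K_X-\Delta$ $f$-nef. Then $R^if_*\cO_X(D)=0$ for $i>0$.

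\begin{Lemma}\label{l-crepant}
Let $\rho:X'\to X$ be a proper birational morphism of varieties of klt type. Let $D$ be a $\QQ$-Cartier Weil divisor on $X$ such that $\rho^*D$ is integral. Then $R\rho_*\cO_{X'}(\rho^*D)=\cO_X(D)$.
\end{Lemma}

\begin{proof}
We may assume that $mD\sim 0$. The cyclic covers $\Spec\bigoplus_{i=0}^{m-1}\cO_X(iD)$ and $\Spec\bigoplus_{i=0}^{m-1}\cO_{X'}(i\rho^*D)$ are \'etale in codimension one. So they are of klt type and have rational singularities \cite[5.20, 5.22]{KM98}. The induced proper birational morphism $\tilde\rho$ between them therefore satisfies $R\tilde\rho_*\cO=\cO$. Now take eigensheaves.
\end{proof}

\subsubsection{Logarithmic orders}
Let $E$ be a prime divisor over $X$, with local ring $\cO_E$ and uniformizer $s$. The module $\Omega(\log E)$ is free with basis $ds/s,dx_2,\dots,dx_n$, where the $x_i\in\cO_E$ lift any transcendence basis of $\CC(E)$. For a non-zero rational form or polyvector field $\tau$, let $\lambda_E(\tau)$ be its order of vanishing as a section of an exterior power of $\Omega(\log E)$ or of its dual.

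Let $\pi:X\dashrightarrow Z$ be dominant. The restriction of $\ord_E$ to $\CC(Z)$ is either trivial or equal to $e\ord_T$ for a prime divisor $T$ over $Z$. In the second case a basis of $\Omega(\log T)$ pulls back to a part of a basis of $\Omega(\log E)$. So for a rational form $\eta$ on $Z$ we have
\begin{equation}\label{e-pullback}
\lambda_E(\pi^*\eta)=e\,\lambda_T(\eta).
\end{equation}
In the first case $\lambda_E(\pi^*\eta)=0$. If $\pi$ is generically finite, then \eqref{e-pullback} also holds for polyvector fields.

\subsubsection{Asymptotic multiplier ideals}
For a graded sequence of ideals $\fa_\bullet$ we set
\[ \ord_E(\fa_\bullet)=\inf_m \ord_E(\fa_m)/m=\lim_m \ord_E(\fa_m)/m. \]
On a smooth variety $W$ we have $\cJ(t\cdot\fa_\bullet)=\cJ(\fa_p^{t/p})$ for every integer $t>0$ and all sufficiently divisible $p$. For such $p$ and all $E$ we have
\begin{equation}\label{e-multiplier}
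\frac tp\ord_E(\fa_p)-A_W(E)<\ord_E\cJ(t\cdot \fa_\bullet)\le t\ord_E(\fa_\bullet),
\end{equation}
where $A_W$ is the log discrepancy. The first inequality is the definition of the multiplier ideal. The second follows from the inclusions $\fa_{tl}\subset\cJ(t\cdot\fa_\bullet)^l$, which come from subadditivity \cite[\S11.2]{La04}.

\subsection{Birational geometry of foliations}

A foliation $\cF$ of rank $r$ is a saturated subsheaf $T_\cF\subset T_X$ of rank $r$ that is closed under the Lie bracket. It is \emph{algebraically integrable} if it is generically the relative tangent sheaf of a dominant rational map. Fix a non-zero rational section $v$ of $\det T_\cF$ and a non-zero rational $n$-form $\Theta$, and let $\omega$ be the contraction of $\Theta$ with $v$. On every birational model we use the divisors
\[ K_X=\dv\Theta,\qquad K_\cF=-\dv v,\qquad N_\cF=K_\cF-K_X=-\dv\omega . \]
Set $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. A computation in a local basis gives
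\begin{equation}\label{e-orders}
\lambda_E(v)=\ord_Ev-\epsilon(E),\qquad
\lambda_E(\omega)=\lambda_E(v)+\lambda_E(\Theta)=\ord_E\omega+1-\epsilon(E).
\end{equation}
The log discrepancy of a pair is $A_{X,\Delta}(E)=\lambda_E(\Theta)-\ord_E(K_X+\Delta)$. If $K_\cF$ is $\QQ$-Cartier, we set
\[ A_\cF(E)=-\lambda_E(v)-\ord_EK_\cF. \]
The usual discrepancy of $\cF$ along $E$ is then $A_\cF(E)-\epsilon(E)$. We call $\cF$ \emph{canonical} (resp.\ \emph{log canonical}) if $K_\cF$ is $\QQ$-Cartier and $A_\cF(E)\ge\epsilon(E)$ (resp.\ $A_\cF(E)\ge 0$) for all $E$. A birational morphism is \emph{crepant} if it pulls back the canonical divisor of the foliation to that of the induced foliation.

Let $q:U\to X$ be generically finite and suppose that $q^*K_\cF=\dv h$. We then say that $\partial=hv$ \emph{trivializes} $K_\cF$. If $\tilde E$ lies over $E$ with ramification index $e$, then \eqref{e-pullback} gives
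\begin{equation}\label{e-cover}
e\,A_\cF(E)=-\lambda_{\tilde E}(\partial).
\end{equation}
We mostly apply this to local index one covers of $K_\cF$. We also use Seidenberg's theorem \cite{Se66}: a derivation of a finitely generated domain over $\CC$ preserves its normalization.

Now let $Y$ be klt and let $\cG$ be a foliation of corank one with $K_\cG$ $\QQ$-Cartier. We set
\[ \nu(E)=A_Y(E)-A_\cG(E)=\lambda_E(\omega)+\ord_EN_\cG . \]

\begin{Lemma}\label{l-nu}
We have $\nu(E)\ge 0$, and $\nu(E)>0$ if $E$ is invariant.
\end{Lemma}

\begin{proof}
A local index one cover of $N_\cG$ is klt, and on it we can rescale $\omega$ to a reflexive form $\omega_0$ with $\dv\omega_0=0$. By \cite[Theorem 1.4]{GKKP11} this form is regular on every resolution. For $\tilde E$ over $E$ we get $e\,\nu(E)=\lambda_{\tilde E}(\omega_0)\ge 1-\epsilon(E)$.
\end{proof}

\begin{Definition}\label{d-nd}
We say that $\cG$ is \emph{non-dicritical} if a prime divisor $E$ over $Y$ is invariant whenever its centre is a closed point or $\nu(E)>0$.
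\end{Definition}

If $Y$ is smooth, then $\nu(E)>0$ exactly when a local generator $\omega$ of the conormal sheaf restricts to zero on the centre of $E$. So we recover the classical condition that every divisor with centre tangent to $\cG$ is invariant.

\section{Vanishing for algebraically integrable foliations}

The comparison of $K_\cF$ with the family of leaves in Step 1 below is well known (see \cite[\S3.6]{Dr21}). The passage to a pair in Step 2 is in the spirit of \cite{ACSS21}.

\begin{Theorem}\label{t-integrable}
Let $(X,\cF)$ and $(Y,\cG)$ be varieties of klt type with canonical algebraically integrable foliations. Let $X\dashrightarrow Y$ be a birational map that identifies the foliations and whose graph is proper over $X$ and over $Y$. Then there are a common resolution $X\xleftarrow{a}W\xrightarrow{b}Y$ and a line bundle $\cK$ on $W$ such that
\[ Ra_*\cK=\cO_X(K_\cF)\quad\hbox{and}\quad Rb_*\cK=\cO_Y(K_\cG). \]
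In particular, if the map is a morphism $f$, then $Rf_*\cO_X(K_\cF)=\cO_Y(K_\cG)$.
\end{Theorem}

\begin{proof}
Let the foliations be induced by a dominant rational map to a projective variety $Z$. By \cite[Th\'eor\`eme 5.2.2]{RG71}, after blowing up $Z$ the closures of the graphs in $X\times Z$ and in $Y\times Z$ are flat over $Z$, and this persists under further blow ups. Let $\bar X$ and $\bar Y$ be their normalizations. We may assume that $Z$ is smooth and that the fibres of $\bar X\to Z$ and $\bar Y\to Z$ are reduced outside a simple normal crossing divisor $D\subset Z$. Write $\rho:\bar X\to X$ and $\pi:\bar X\to Z$ for the projections, and $\bar\cF$ for the induced foliation.

\smallskip
\noindent\emph{Step 1: $\rho$ is crepant.}
Let $E\subset\bar X$ be a prime divisor. As $\cF$ is canonical, it suffices to show that $A_\cF(E)\le\epsilon(E)$. The fibres of $\pi$ have dimension $r$, and $\rho$ is finite on them.

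Suppose first that $E$ does not dominate $Z$. Then it dominates a divisor $T\subset Z$, with fibres of dimension $r$. So there are functions $x_1,\dots,x_r$ on $X$, regular at the generic point of $\rho(E)$, whose restrictions to $E$ are algebraically independent over $\CC(T)$. The $dx_i$ and a basis of $\Omega(\log T)$ form a basis of $\Omega(\log E)$, and the forms coming from $Z$ vanish on $T_\cF$. Hence $\lambda_E(v)=\ord_EJ$, where $J=\langle v,dx_1\wedge\dots\wedge dx_r\rangle$. Near the generic point of $\rho(E)$ the divisor $\dv J+K_\cF$ is effective, so $A_\cF(E)\le 0$.

Now suppose that $E$ dominates $Z$, so that $\epsilon(E)=1$. This time we choose $x_2,\dots,x_r$ with restrictions algebraically independent over $\CC(Z)$. Let $\partial$ trivialize $K_\cF$ on a local index one cover $U$. Then
\[ u(h)=\langle\partial,dh\wedge dx_2\wedge\dots\wedge dx_r\rangle \]
is a derivation of $\cO_U$ that kills $\CC(Z)$. So it is regular on the graph in $U\times Z$, and hence on its normalization. This normalization contains a divisor $\tilde E$ over $E$. If $s$ is its uniformizer, then $\lambda_{\tilde E}(\partial)=\ord_{\tilde E}(u(s)/s)\ge -1$. By \eqref{e-cover} we get $A_\cF(E)\le 1$.

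\smallskip
\noindent\emph{Step 2: $\bar X$ is of klt type.}
We may take $\omega=\pi^*\eta$ with $K_Z=\dv\eta$. Let $\bar D$ be the reduced preimage of $D$. Every prime divisor on $\bar X$ dominates $Z$ or a divisor in $Z$, so \eqref{e-pullback} and \eqref{e-orders} give
\[ K_{\bar\cF}=K_{\bar X}+\bar D-\pi^*(K_Z+D). \]
For a small rational $\delta\ge 0$ set $\Delta_\delta=\bar D-\delta\pi^*D\ge 0$. Let $E$ be any prime divisor over $\bar X$. By the same two formulas and Step 1,
\begin{equation}\label{e-sum}
A_{\bar X,\Delta_\delta}(E)=
\begin{cases}
A_\cF(E)+e\,A_{Z,(1-\delta)D}(T) &\hbox{if }\ord_E|_{\CC(Z)}=e\ord_T,\\
A_\cF(E) &\hbox{if $E$ dominates $Z$.}
\end{cases}
\end{equation}
In the second case $A_\cF(E)\ge\epsilon(E)=1$. So $(\bar X,\Delta_\delta)$ is klt for $\delta>0$. By Lemma \ref{l-crepant} we obtain $R\rho_*\cO_{\bar X}(K_{\bar\cF})=\cO_X(K_\cF)$.

\smallskip
\noindent\emph{Step 3.}
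Let $W$ be a common resolution of $\bar X$ and $\bar Y$ on which the reduced preimage $D_W$ of $D$ has simple normal crossings. Write $\mu:W\to\bar X$ and $\pi_W=\pi\circ\mu$, and set
\[ K=K_W+D_W-\pi_W^*(K_Z+D),\qquad \cK=\cO_W(K). \]
The divisor $K-\mu^*K_{\bar\cF}$ is $\mu$-exceptional. Its coefficient along $E$ is $A_{\bar X,\bar D}(E)$ if $E\subset D_W$, and $A_{\bar X,\bar D}(E)-1$ otherwise. In the latter case either $E$ dominates $Z$ or $A_{Z,D}(T)=A_Z(T)\ge 1$. So by \eqref{e-sum} all the coefficients are non-negative, and $\mu_*\cK=\cO_{\bar X}(K_{\bar\cF})$.

Over $\bar X$ we have $K\sim_\QQ K_W+D_W-\delta\pi_W^*D$, and $(W,D_W-\delta\pi_W^*D)$ is klt for small $\delta>0$. Therefore $R^i\mu_*\cK=0$ for $i>0$. With Step 2 this gives $Ra_*\cK=\cO_X(K_\cF)$. The same argument applies to $Y$, and the last assertion follows from the Leray spectral sequence.
\end{proof}

\section{Vanishing for foliations of rank one}

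This section is devoted to the following theorem.

\begin{Theorem}\label{t-rank-one}
Let $f:(X,\cF)\to(Y,\cG)$ be a proper birational morphism of varieties of klt type with canonical foliations of rank one. Then $Rf_*\cO_X(K_\cF)=\cO_Y(K_\cG)$.
\end{Theorem}

We need two results of McQuillan and Panazzolo.
\begin{itemize}
\item[(A)] A foliation of rank one is canonical if and only if it is log canonical and every exceptional divisor over the variety is invariant (\cite[Corollary III.i.4]{MP13}, \cite[Lemma 2.6]{CS25}).
\item[(B)] A vector field without divisorial zeros on a smooth variety defines a log canonical foliation if and only if at each of its zeros the linear part is not nilpotent \cite[Fact I.ii.4]{MP13}.
\end{itemize}
By (A) and \eqref{e-cover}, index one covers of canonical foliations of rank one are canonical.

\subsection{Two lemmas}

\begin{Lemma}\label{l-resolution}
Let $\cF$ be a canonical foliation of rank one on $X$, with $mK_\cF$ Cartier. There is a proper birational crepant morphism $X^\sharp\to X$ with the following properties.
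\begin{enumerate}
\item It is an isomorphism over the smooth locus of $X$, and automorphisms of $(X,\cF)$ lift to $X^\sharp$.
\item $X^\sharp$ is covered by finitely many open sets $U/\mu_m$, where $U$ is smooth and $U\to X$ is \'etale over the smooth locus of $X$.
\item On each $U$, the divisor $K_\cF$ is trivialized by a regular vector field without divisorial zeros.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over an affine open set on which $mK_\cF\sim 0$, take the associated cyclic cover and let $U$ be its functorial resolution \cite[Chapter 3]{Ko07}. A vector field trivializing $K_\cF$ on the cover lifts to $U$ \cite[Corollary 4.7]{GKK10}. The lift has no divisorial zeros, since the foliation on the cover is canonical. Exceptional divisors are invariant by (A), so \eqref{e-cover} shows that $U/\mu_m\to X$ is crepant. Two such cyclic covers become equivariantly isomorphic after an \'etale base change. Functorial resolution commutes with \'etale morphisms, so the quotients $U/\mu_m$ glue and the result does not depend on any choices.
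\end{proof}

The next lemma produces first integrals to any order along a hypersurface that need not be transverse to the vector field.

\begin{Lemma}\label{l-approx}
Let $(R,\fm)$ be the local ring of a smooth closed point of an $n$-dimensional variety, and let $v$ be a derivation of $R$. Let $p\in\fm$ be such that $v^k(p)$ is a unit for some $k$. Then for every $N$ there is a regular system of parameters $x,z_1,\dots,z_{n-1}$ such that $v(x)$ is a unit and $v(z_i)\in p^NR$ for all $i$.
\end{Lemma}

\begin{proof}
We first make the following claim. If $q,z\in R$ and $v(z)\in v(q)^{2M}R$, then we can change $z$ by an element of $q\,v(q)R$ so that $v(z)\in q^MR$. Indeed, suppose that $v(z)=a\,q^i\,v(q)^{2M-2i}$ with $0\le i<M$, and set
\[ z'=z-\frac{a\,q^{i+1}\,v(q)^{2M-2i-1}}{i+1}. \]
Then
\[ v(z')=-\frac{q^{i+1}}{i+1}\,v\bigl(a\,v(q)^{2M-2i-1}\bigr)\in q^{i+1}\,v(q)^{2M-2i-2}R, \]
and the claim follows by induction on $i$.

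Take $k$ minimal, and set $q_j=v^j(p)$ and $x=q_{k-1}$. Then $q_0,\dots,q_{k-1}\in\fm$, and $x\notin\fm^2$ because $v(x)$ is a unit. Complete $x$ to a regular system of parameters $x,z_1,\dots,z_{n-1}$. Apply the claim to each $z_i$ with $(q,M)=(q_j,2^jN)$, successively for $j=k-1,\dots,0$. The first application is possible since $q_k$ is a unit. It changes $z_i$ by a multiple of $x$, and the later ones change $z_i$ by elements of $\fm^2$. So we still have a regular system of parameters.
\end{proof}

\subsection{Reduction to the integrable case}

Blowing up the smallest invariant ideal containing a given one, as we do next, is a standard step in the principalization of ideals on foliated varieties (see \cite{ABTW25}).

\begin{Proposition}\label{p-rank-one}
Let $f:(X,\cF)\to(Y,\cG)$ be a proper birational morphism of canonical foliations of rank one, equivariant for a finite group $\Gamma$. Assume that $Y$ is affine and of klt type, and that $T_\cG$ is generated by a vector field $v$. Then there is a $\Gamma$-equivariant proper birational crepant morphism $\rho:(X_1,\cF_1)\to(X,\cF)$ such that $X_1$ has quotient singularities and $R(f\circ\rho)_*\cO_{X_1}(K_{\cF_1})=\cO_Y(K_\cG)$.
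\end{Proposition}

\begin{proof}
We compute canonical divisors using $v$, so that $K_\cG=0$ and $K_\cF\ge 0$. Choose a non-zero $\Gamma$-stable ideal $\fa\subset\cO_Y$ whose blow up dominates $X$, and let $\fb$ be the ideal generated by all $v^k(\fa)$ with $k\ge 0$. As $v(\fb)\subset\fb$, the vector field $v$ is regular on the normalized blow up $Y'$ of $\fb$. Since $\cG$ is canonical, $Y'\to Y$ is crepant. The variety $Y_1=(Y')^\sharp$ is smooth.

Write $\fa\cO_{Y_1}=\fb\cO_{Y_1}\cdot\fa_1$. A local generator $b$ of $\fb\cO_{Y_1}$ divides $v(b)$, so the Leibniz rule gives
\begin{equation}\label{e-finite-order}
\sum_{k\ge 0}v^k(\fa_1)\,\cO_{Y_1}=\cO_{Y_1}.
\end{equation}

Let $X'$ be the normalization of the graph of $X\dashrightarrow Y_1$. On a local index one cover $U$ of $X$, the divisor $K_\cF$ is trivialized by a vector field $hv$, where $h$ is regular because $K_\cF\ge 0$. This derivation preserves $\cO_U$ and maps $\cO_{Y_1}$ into $h\,\cO_{Y_1}$. So it is regular on the normalized graph in $U\times Y_1$. By (A) and \eqref{e-cover}, the morphism $X'\to X$ is crepant. Set $X_1=(X')^\sharp$. The induced morphism $f_1:X_1\to Y_1$ is an isomorphism outside the zero locus of $\fa_1$. By Lemma \ref{l-crepant} applied to $Y_1\to Y$, it suffices to prove that $Rf_{1*}\cO_{X_1}(K_{\cF_1})=\cO_{Y_1}$ near each closed point $y$ of this locus.

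By \eqref{e-finite-order} there is an element $p\in\fa_{1,y}$ to which Lemma \ref{l-approx} applies. With the parameters given by that lemma, define a vector field $v'$ by $v'(x)=v(x)$ and $v'(z_i)=0$. After shrinking $Y_1$ around $y$, it vanishes nowhere and
\[ v'-v\in p^NT_{Y_1}. \]
The foliation $\cG'$ generated by $v'$ is algebraically integrable. It is regular, hence canonical. Let $\cF'$ be the induced foliation on $X_1$. We claim that for large $N$ it is canonical and $K_{\cF'}=K_{\cF_1}$.

Let $U$ be one of the smooth charts of $X_1$ from Lemma \ref{l-resolution}, with its vector field $\partial=hv$, where again $h$ is regular. Set $\partial'=hv'$. Where $p\ne 0$, the map $U\to Y_1$ is \'etale and $h$ is a unit. So $\partial'$ has no zeros there, and a fixed basis of $T_{Y_1}$ has poles on $U$ only along $p=0$. Hence for large $N$ we have
\[ \partial'-\partial\in p^2T_U \]
on all the charts. Thus $\partial$ and $\partial'$ have the same zeros and the same linear parts at them. By (B), the vector field $\partial'$ is log canonical.

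By (A), every divisor $E$ exceptional over $Y_1$ is invariant for both foliations. If $E$ lies on $X_1$ and $\tilde E\subset U$ lies over it, then $\lambda_{\tilde E}(\partial)=\lambda_{\tilde E}(\partial')=0$, and so $\ord_Ev=\ord_Ev'$. Along the other divisors of $X_1$ both orders are zero. Therefore $K_{\cF'}=K_{\cF_1}$, and $\partial'$ trivializes $K_{\cF'}$. Now $\cF'$ is log canonical by \eqref{e-cover}. It is canonical because all exceptional divisors are invariant. This proves the claim, and we conclude by applying Theorem \ref{t-integrable} to $f_1:(X_1,\cF')\to(Y_1,\cG')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rank-one}]
We may assume that $Y$ is affine and has an index one cover $(\tilde Y,\tilde\cG)$, with Galois group $\Gamma$, on which $T_{\tilde\cG}$ is free. Let $(\tilde X,\tilde\cF)$ be the normalization of $X$ in $\CC(\tilde Y)$. The branch divisors of $\tilde X\to X$ are $f$-exceptional, hence invariant. So $K_{\tilde\cF}$ is the pull back of $K_\cF$, and $\tilde\cF$ is canonical by \eqref{e-cover} and (A).

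Apply Proposition \ref{p-rank-one} to $\tilde X\to\tilde Y$ and set $(X_2,\cF_2)=(X_1,\cF_1)/\Gamma$. Then $X_2$ has quotient singularities, and $X_2\to X$ is crepant by \eqref{e-cover} and (A). The sheaf $\cO_{X_2}(K_{\cF_2})$ is the $\Gamma$-invariant part of the direct image of $\cO_{X_1}(K_{\cF_1})$. Taking invariants, we see that its derived direct image on $Y$ is $\cO_Y(K_\cG)$. By Lemma \ref{l-crepant}, its derived direct image on $X$ is $\cO_X(K_\cF)$. The theorem follows.
\end{proof}

\section{A maximum principle for exceptional divisors}

No foliation appears in this section. Let $Y$ be an affine variety of dimension $n\ge 2$ and let $y\in Y$ be a closed point with ideal $\fm$. By a \emph{model} we mean a projective birational morphism $g:W\to Y$ such that $W$ is smooth, $\Exc(g)$ is a simple normal crossing divisor and $\fm\cO_W$ is invertible.

Suppose that a rational number $\nu(E)\ge 0$ is given for every exceptional prime divisor $E$ over $Y$. For a model $W$ we set
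\begin{equation}\label{e-ideals}
V_W=\sum_{E\subset\Exc(g)}\nu(E)E,\qquad \fc_m(W)=g_*\cO_W(-\lceil mV_W\rceil)\subset\cO_Y.
\end{equation}
The ideals $\fc_m(W)$ form a graded sequence, and they shrink on passing to a higher model.

\begin{Theorem}\label{t-max}
Assume that for every model $W$:
\begin{itemize}
\item[(a)] $\nu(E)\ge\ord_E(V_W)$ for all exceptional prime divisors $E$ over $Y$,
\item[(b)] $-V_W|_E$ is pseudoeffective for every component $E$ of $g^{-1}(y)$.
\end{itemize}
Then $\ord_E(\fc_\bullet(W))\le\nu(E)$ for every model $W$ and every prime divisor $E$ with centre $y$.
\end{Theorem}

In the language of \cite{BFJ08} and \cite{BdFF12}, this is a criterion for a b-divisor to be nef. The necessity of such conditions, and the case of Cartier b-divisors, can be found in \cite[\S2]{BFJ08}. Our proof imitates the domination principle of pluripotential theory. As in \cite{BFJ15}, the key input is the orthogonality estimate of \cite{BDPP13}.

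We begin with the divisors lying over $y$. Let $V^y_W$ be the part of $V_W$ supported on $g^{-1}(y)$, and set $\fa_m(W)=g_*\cO_W(-\lceil mV^y_W\rceil)$.

\begin{Proposition}\label{p-max}
Under the assumptions of Theorem \ref{t-max}, we have $\ord_{E_0}(\fa_\bullet(W))=\nu(E_0)$ for every component $E_0$ of $g^{-1}(y)$.
\end{Proposition}

\begin{proof}
Write $\fa_m=\fa_m(W)$, and suppose that $\gamma=\ord_{E_0}(\fa_\bullet)-\nu(E_0)>0$. Choose a $g$-ample divisor $H$ with $-H$ effective. This is possible because $Y$ is affine and $g$ is birational. Fix a rational $\delta>0$ with $(n-1)\delta\ord_{E_0}(-H)\le\gamma/2$.

Let $m$ be such that $mV_W$ is integral. Let $h:W'\to W$ be a morphism of models that is an isomorphism outside $g^{-1}(y)$ and makes $\fa_m$ invertible. Write
\[ \fa_m\cO_{W'}=\cO_{W'}(mP),\qquad N=-P-h^*V_W^y\ge 0 . \]
Both $P$ and $N$ are supported over $y$, and $P$ is nef over $Y$. From now on we omit pull backs from the notation.

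\smallskip
\noindent\emph{Step 1: $P^{n-1}\cdot N\to 0$ as $m$ runs through the factorials.}
Choose normal projective compactifications $\bar W\to\bar Y$, a very ample divisor $A_0$ on $\bar Y$, and an integer $c>0$ with $\fm^{cm}\subset\fa_m$ for all $m$. Set $A=(c+1)A_0$ and $L=A-V_W^y$. The sections of $cmA_0$ surject onto $\cO/\fm^{cm}$, and $\fm^{cm}(cmA_0)$ is globally generated. Hence $\fa_m(cmA_0)$ is globally generated. So $A+P$ is nef and big, and $m(A+P)$ and $mN$ are the moving and fixed parts of the pull back of $|mL|$.

By Fujita's approximation theorem, $(A+P)^n\to\vol(L)$ \cite[Theorem 11.4.11]{La04}. The orthogonality estimate (\cite[Theorem 4.1]{BDPP13}, \cite[Theorem 11.4.21]{La04}) says that
\[ \bigl((A+P)^{n-1}\cdot N\bigr)^2\le C\,\bigl(\vol(L)-(A+P)^n\bigr), \]
where $C$ depends only on $(\bar W,L)$. As $A$ is trivial on the support of $N$, the assertion follows.

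\smallskip
\noindent\emph{Step 2.}
Consider the $\QQ$-divisors
\[ Q=P+\delta H,\qquad B=-V^y_{W'}-P+(n-1)\delta H \]
on $W'$. Write $B=B^+-B^-$ with $B^\pm$ effective and without common components. By (a) we have $V^y_{W'}\ge V^y_W$, so $B^+\le N$. In particular, $B^+$ is supported over $y$ and the intersection numbers below are defined. The coefficient of $E_0$ in $B^+$ is at least $\gamma/2$.

The divisor $Q$ is nef over $Y$, so $B^+\cdot B^-\cdot Q^{n-2}\ge 0$. We also have $(B^+)^2\cdot Q^{n-2}\le 0$. Indeed, for a relatively ample divisor in place of $Q$ this is the negativity of contracted curves on a general complete intersection surface, and we pass to the limit. Hence
\[ B^+\cdot B\cdot Q^{n-2}\le 0. \]
On a divisor $E\subset W'$ over $y$, the class $-V^y_{W'}|_E$ is the sum of $-V_{W'}|_E$ and an effective divisor. So it is pseudoeffective by (b), and $B^+\cdot(-V^y_{W'})\cdot Q^{n-2}\ge 0$. Therefore
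\begin{equation}\label{e-max}
B^+\cdot\bigl((n-1)\delta H-P\bigr)\cdot(P+\delta H)^{n-2}\le 0 .
\end{equation}

We expand the left hand side. For $1\le k\le n-1$, the coefficient of $B^+\cdot P^{n-1-k}\cdot(\delta H)^k$ is
\[ (n-1)\binom{n-2}{k-1}-\binom{n-2}{k}\ge 1, \]
and all these intersection numbers are non-negative. The only remaining term is $-B^+\cdot P^{n-1}$. So \eqref{e-max} gives
\[ \frac\gamma2\,\delta^{n-1}\,(E_0\cdot H^{n-1})\le\delta^{n-1}\,B^+\cdot H^{n-1}\le B^+\cdot P^{n-1}\le N\cdot P^{n-1}. \]
The first number is positive and independent of $m$. This contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-max}]
Passing to a higher model, we may assume that $E$ lies on $W$. Write $V=V_W$ and $\fc_m=\fc_m(W)$, and fix $m$ with $mV$ integral. Let $H$ be very ample over $Y$, and choose an effective divisor $S\sim-(K_W+(n+1)H)$. We shall show that for every $l\ge 1$
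\begin{equation}\label{e-bound}
\ord_E(\fc_{lm})\le b_l:=m(l+n)\,\nu(E)+\ord_ES .
\end{equation}
The theorem follows on dividing by $lm$ and letting $l\to\infty$.

For $k\ge 1$ consider the ideal $\fq=\cO_W(-mV)+\fm^k\cO_W$, and a model $W_k\to W$ on which it becomes invertible. Its divisor is supported over $y$, and by (a) it is at most $mV^y_{W_k}$. Set $\fa_\bullet=\fa_\bullet(W_k)\cO_W$. Then $\fa_{mj}$ lies in the integral closure of $\fq^j$ for all $j$. By Skoda's theorem \cite[Theorem 9.6.21]{La04},
\[ \cJ:=\cJ\bigl(m(l+n)\cdot\fa_\bullet\bigr)\subset\cJ(\fq^{l+n})\subset\fq^l\subset\cO_W(-lmV)+\fm^k\cO_W . \]
By \eqref{e-multiplier} and Proposition \ref{p-max} applied to $W_k$, we have $\ord_E\cJ\le m(l+n)\nu(E)$.

The ideals $\fa_j$ are generated by global functions. So Nadel vanishing and Castelnuovo--Mumford regularity, both relative to $Y$, show that $\cJ\otimes\cO_W(-S)$ is globally generated. We obtain a function $h_k\in\cO(Y)$ with $\ord_Eh_k\le b_l$ that is a section of $\cO_W(-lmV)+\fm^k\cO_W$.

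Let $D=lmV$. The image of $h_k$ under the inclusion $\cO(Y)/\fc_{lm}\subset H^0(\cO_D)$ lies in $H^0(\fm^k\cO_D)$. By the theorem on formal functions \cite[4.1.7]{EGA3}, the submodules $H^0(\fm^k\cO_D)$ define the $\fm$-adic topology on $H^0(\cO_D)$. By the Artin--Rees lemma they induce the $\fm$-adic topology on $\cO(Y)/\fc_{lm}$. So for large $k$ we have $h_k\in\fc_{lm}+\fm^j$ with $j>b_l$. Since $\ord_E(\fm^j)>b_l$, this proves \eqref{e-bound}.
\end{proof}

\section{Vanishing for foliations of corank one}\label{s-corank-one}

\subsection{Construction of the boundary}

We return to the function $\nu=A_Y-A_\cG$.

\begin{Lemma}\label{l-residue}
Let $Y$ be an affine klt variety and let $\cG$ be a non-dicritical foliation of corank one with $K_\cG$ $\QQ$-Cartier. Then $\nu$ satisfies the assumptions of Theorem \ref{t-max} at every closed point $y$.
\end{Lemma}

\begin{proof}
We have $\nu\ge 0$ by Lemma \ref{l-nu}. Let $\cL\subset\Omega^1_W(\log\Exc(g))$ be the saturated subsheaf of rank one spanned by $\omega$. It is a line bundle, and the divisor of $\omega$ as a rational section of $\cL$ is $V_W-g^*N_\cG$.

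Let $\omega_0$ generate $\cL$ at the centre of a divisor $E$. It is a logarithmic form, so $\lambda_E(\omega_0)\ge 0$. Hence $\nu(E)=\lambda_E(\omega_0)+\ord_E(V_W)\ge\ord_E(V_W)$, which is (a).

A component $E$ of $g^{-1}(y)$ is invariant. By \eqref{e-orders}, the form $\omega_0$ then has a pole along $E$, so the residue map $\cL|_E\to\cO_E$ is non-zero. As $g^*N_\cG|_E\sim_\QQ 0$, the divisor $-V_W|_E$ is $\QQ$-linearly equivalent to an effective one. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-klt}]
We may assume that $Y$ is affine and $N_\cG\sim_\QQ 0$. The divisor $B=N_\cF-f^*N_\cG$ is $f$-exceptional, and
\[ K_X+B=K_\cF-f^*N_\cG\sim_\QQ K_\cF . \]
By \eqref{e-orders}, the log discrepancies of the sub-pair $(X,B)$ are
\[ \alpha(E):=A_{X,B}(E)=A_\cF(E)+\nu(E). \]
Both summands are non-negative. The first is positive if $E$ is not invariant, and by Lemma \ref{l-nu} the second is positive if $E$ is invariant. So $\alpha>0$. The divisor $B$ need not be effective, and we will correct it by a $\QQ$-principal divisor.

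Let $g:W\to Y$ be a projective log resolution that dominates $X$. The crepant pull back of $B$ to $W$ is supported on $\Exc(g)$, and its coefficients are at most $1-c$ for some $0<c\le 1$. As $(W,\Exc(g))$ is log canonical, we get
\begin{equation}\label{e-alpha}
\alpha(E)\ge c\,A_W(E)\quad\hbox{for all }E.
\end{equation}
Define $\fc_m=\fc_m(W)$ by \eqref{e-ideals}. Given a closed point of $Y$, we apply Lemma \ref{l-residue} and Theorem \ref{t-max} to a model dominating $W$. This shows that $\ord_E(\fc_\bullet)\le\nu(E)$ whenever the centre of $E$ on $Y$ is a closed point.

Choose a rational $0<\delta<1$ with $\delta\,\nu(E)\le 1$ for all $f$-exceptional divisors $E\subset X$. Choose an integer $t\ge 2/(c\delta)$, and then $p$ such that \eqref{e-multiplier} holds for $\fc_\bullet\cO_W$. Set
\[ \beta(E)=\alpha(E)-\frac{1-\delta}{p}\ord_E(\fc_p). \]
If the centre of $E$ is a closed point, then \eqref{e-multiplier}, \eqref{e-alpha} and the inequality $\nu\le\alpha$ give
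\begin{equation}\label{e-beta}
\beta(E)\ge\alpha(E)-(1-\delta)\nu(E)-\frac{A_W(E)}t\ge\delta\,\alpha(E)-\frac{A_W(E)}t\ge\frac{c\delta}2A_W(E).
\end{equation}

The same lower bound holds for any $E$. To see this, realize $E$ on a smooth variety over $W$ and choose local coordinates at a general closed point of $E$, the first of which defines $E$. Let $E_j$ be the divisor of the weighted blow up with weights $(j,1,\dots,1)$. Then $\beta(E_j)=j\beta(E)+n-1$ and $A_W(E_j)=jA_W(E)+n-1$. We apply \eqref{e-beta} to $E_j$ and let $j\to\infty$.

Let $h$ be a general linear combination of generators of $\fc_p$, and set
\[ \Delta=B+\frac{1-\delta}p\dv(f^*h). \]
Then $K_X+\Delta\sim_\QQ K_\cF$. Since $\beta>0$ and $(1-\delta)/p<1$, Bertini's theorem on a log resolution shows that all log discrepancies of $(X,\Delta)$ are positive.

It remains to check that $\Delta$ is effective along each $f$-exceptional divisor $E\subset X$. We have $A_\cF(E)=\epsilon(E)$. Since $E$ appears on $W$, we also have $\ord_Eh\ge p\,\nu(E)$. So the coefficient of $E$ in $\Delta$ is at least
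\[ 1-\alpha(E)+(1-\delta)\nu(E)=1-\epsilon(E)-\delta\,\nu(E). \]
If $E$ is invariant, this is non-negative by the choice of $\delta$. Otherwise $\nu(E)=0$, as $\cG$ is non-dicritical, and it is zero. Hence $(X,\Delta)$ is klt. The last assertion of the theorem now follows from Kawamata--Viehweg vanishing.
\end{proof}

\subsection{Foliated threefolds}

\begin{Lemma}\label{l-threefold}
A canonical foliation $\cG$ of corank one on a projective klt threefold $Y$ is non-dicritical in the sense of Definition \ref{d-nd}.
\end{Lemma}

\begin{proof}
Cascini and Spicer proved that every divisor over a closed point is invariant \cite[Theorem 11.3]{CS21}. For a divisor on $Y$ itself we have $\nu=1-\epsilon$. So we need only consider a divisor $E$ with $\nu(E)>0$ whose centre is a curve $C$.

At a general point of $C$ the variety $Y$ has a quotient singularity \cite[Proposition 9.3]{GKKP11}. So an \'etale neighbourhood of this point has a smooth finite cover that is \'etale in codimension one. By \eqref{e-cover}, the induced foliation has non-negative log discrepancies, which are positive along non-invariant divisors. They are integers, so this foliation is canonical. We may therefore assume that $Y$ is smooth and that a local generator $\omega$ of the conormal sheaf restricts to zero on $C$. We work near a general point of $C$ and use induction on the number of blow ups of successive centres needed to reach $E$ \cite[Lemma 2.45]{KM98}.

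If $\omega$ has no zero at this point, then a local holomorphic first integral is constant on $C$. So $E$ is a component of a level set of its pull back, and it is invariant.

Otherwise, in coordinates with $C=\{x=y=0\}$, we have $\omega=a\,dx+b\,dy+c\,dz$ with $a,b,c\in(x,y)$. Where $d\omega\ne 0$, a vector field spanning its kernel also annihilates $\omega$, because $\omega\wedge d\omega=0$. Its flow therefore preserves $\omega$ and the zero set $C$ of $\omega$ (this is Kupka's observation). So the contraction of $d\omega$ with $\partial/\partial z$ vanishes along $C$, whether or not $d\omega$ does. This means that $c\in(x,y)^2$.

The exceptional divisor $E_1$ of the blow up of $C$ thus satisfies $\nu(E_1)\ge 2=A_Y(E_1)$, that is, $A_\cG(E_1)\le 0$. As $\cG$ is canonical, $E_1$ is invariant and the blow up is crepant. If $E\ne E_1$, then the centre of $E$ on the blow up is a curve in $E_1$. This curve is tangent to the induced canonical foliation, and we conclude by induction.
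\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
The divisor $K_\cF-f^*K_\cG$ is effective and exceptional, so $f_*\cO_X(K_\cF)=\cO_Y(K_\cG)$. Cases (1), (2) and (3) follow from Theorems \ref{t-integrable}, \ref{t-rank-one} and \ref{t-klt}, respectively. A foliation on a threefold has rank one or corank one, so case (4) follows from (2), (3) and Lemma \ref{l-threefold}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-invariance}]
In the algebraically integrable case, both groups are isomorphic to $H^i(W,\cK)$ by Theorem \ref{t-integrable}.

In dimension three, take a smooth projective variety dominating $X$ and $Y$ and resolve the induced foliation. We use \cite{Ca04} and \cite[Lemma 2.9]{CS21} in corank one, and \cite{MP13} in the form \cite[Theorem 2.33, Lemma 2.34]{CS25} in rank one. The result is a canonical foliation on a threefold with quotient singularities that dominates both $X$ and $Y$. Now apply Theorem \ref{t-main} to the two morphisms.
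\end{proof}

\end{document}
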